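\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Logarithmic Additive Gap for Ring Loading\\ with Three Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given sets of terminals on a cycle with $n$ vertices, we wish to connect each
set by a path so that the maximum load on an edge is as small as possible. When
each set has two terminals, the ring loading theorem of Schrijver, Seymour and
Winkler says that the optimum exceeds the fractional optimum by $O(1)$. We show
that this fails for three terminals, where the difference can be
$\Omega(\log n)$. This is tight: for any number of terminals, a routing with
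additive error $O(\log n)$ can be found in polynomial time. We also show that no
polynomial time algorithm has constant additive error unless
$\mathrm{P}=\mathrm{NP}$, and that none has additive error
$o(\log n/\log\log n)$ unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$. The hard
instances are built recursively from numerical three-dimensional matching and
are analyzed by induction.
\end{abstract}

\section{Introduction}

Consider a cycle on $n$ vertices and a collection of \emph{nets}, each of which
is a set of vertices called terminals. Each net has to be connected by a path in
the cycle, and the goal is to minimize the largest number of paths that share an
edge. This problem is known as minimum congestion hypergraph embedding in a
cycle. When every net has two terminals it is the ring loading problem, and a
fractional solution can always be rounded with constant additive error. Is a
constant additive error also possible for larger nets, either by rounding or by
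some other efficient algorithm?

We show that rounding cannot achieve this and that, unless
$\mathrm{P}=\mathrm{NP}$, neither can any efficient algorithm. Three terminals
per net suffice for both results. For each $k\ge1$ we give an instance with
$n=16\cdot3^k$ whose optimum exceeds the fractional optimum by at least
$(k+2)/60-1$. Together with a rounding algorithm, this determines the additive
integrality gap to be $\Theta(\log n)$. Our hardness result matches the
algorithm up to a factor of order $\log\log n$.

\subsection{Background}

For two-terminal nets with unit demands, Frank, Nishizeki, Saito, Suzuki and
Tardos compute an optimal routing in polynomial time~\cite{FNSST}. For arbitrary
demands, the largest of which is $\dmax$, Schrijver, Seymour and Winkler showed
that the optimum exceeds the fractional optimum by at most
$\frac32\dmax$~\cite{SSW}. The constant was lowered by Skutella~\cite{Sku} and
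by D\"aubel~\cite{Dau}. An $O(\dmax)$ bound is now known for two-terminal
demands in all outerplanar graphs~\cite{AK,AS}.

Ganley and Cohoon studied the problem for larger nets. They proved that it is
NP-hard and gave a 3-approximation~\cite{GC}. The ratio was improved to
2~\cite{Gon} and to 1.8~\cite{GW}, and Li, Deng and Xu gave a polynomial time
approximation scheme~\cite{LDX}. Once there is an approximation scheme, what
remains is the additive error. Randomized rounding~\cite{RT} gives error
$O(\sqrt{\LP\log n}+\log n)$ for unit demands, where $\LP$ is the fractional
optimum. We know of no earlier superconstant lower bound, either on the
integrality gap or on the error of efficient algorithms.

Our lower bounds use the three recursively defined permutations of Newman and
Nikolov~\cite{NN}, and their technique of tracking the sum of three prefixes.
For the integrality gap, we embed these permutations in a ring and apply their
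main lemma. For hardness we need a different lemma, since the discrepancy has to
vanish exactly when an NP-hard problem is solvable. Its proof treats the prefix
sums as a martingale, a view of the three permutations that appears in the work
of Franks~\cite{Fra}. The closest results that we know for other problems are
the discrepancy-based lower bounds for broadcast scheduling of Bansal, Charikar,
Krishnaswamy and Li~\cite{BCKL}, and the additive hardness of chain-constrained
spanning trees proved by Olver and Zenklusen~\cite{OZ}. Our algorithm combines
the method of Bohus for coloring permutations~\cite{Boh} with the bit-by-bit
rounding of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}.

\subsection{Basic Definitions and Notation}

The \emph{ring} has vertices $0,1,\dots,n-1$ in cyclic order. We name an edge by
its midpoint $z\in\{\frac12,\frac32,\dots,n-\frac12\}$. A \emph{net} is a set of
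at least two terminals with a positive rational \emph{demand}. Nets may be
repeated. The terminals of a net cut the ring into paths called \emph{gaps}, and
a \emph{route} of the net consists of all edges outside one of its gaps. Every
connected subgraph containing the terminals contains a route.

A \emph{routing} picks one route for each net. The \emph{load} of an edge is the
total demand of the routes that contain it, and the \emph{congestion} is the
maximum load. A fractional routing gives the routes of each net nonnegative
weights that sum to one, and its loads are the corresponding weighted sums. We
write $\OPT$ and $\LP$ for the minimum congestion of a routing and of a
fractional routing.

Our lower bounds pass through an intermediate problem. Let $N$ be odd and let
$\Pi=\{\frac12,\frac32,\dots,N-\frac12\}$. A \emph{triple system} of order $N$
consists of a list of triples $(p_0^j,p_1^j,p_2^j)\in\Pi^3$, $j\in J$, and three
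\emph{targets} $\mu_0,\mu_1,\mu_2:\Pi\to\frac12\mathbb Z_{\ge0}$. We require
that the targets have the same total $\tau$, and that
\begin{equation}\label{eq:plane}
p_0^j+p_1^j+p_2^j=\frac{3N}2\quad(j\in J),
\qquad\qquad
\sum_{i=0}^2\sum_{p\in\Pi}p\,\mu_i(p)=\frac{3N}2\,\tau .
\end{equation}
We call $i\in\{0,1,2\}$ a \emph{coordinate} and read coordinates modulo 3. For
$x\in[0,1]^J$, the \emph{residuals} and their prefix sums are
\[
\rho_i(p)=\sum_{j:\,p_i^j=p}x_j-\mu_i(p),
\qquad\qquad
P_i(s)=\sum_{p<s}\rho_i(p)\quad(s\in\mathbb R).
\]
The total $T=P_i(N)=\sum_jx_j-\tau$ does not depend on $i$. We define
\begin{equation}\label{eq:D}
D(x)=\sum_{i=0}^2\max_{s\in[0,N]}P_i(s)-\frac32T,
\qquad\qquad
D^*=\min_{x\in\{0,1\}^J}D(x).
\end{equation}
Taking $s=0$ in all coordinates, or $s=N$ in all coordinates, shows that
$D(x)\ge\frac32|T|$.

\section{Recursive Construction}\label{sec:construction}

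Let $N=3^H$. A \emph{block} of depth $l\le H$ is a word $w\in\{0,1,2\}^l$. The
blocks form a ternary tree in which the children of $w$ are $w0$, $w1$ and $w2$.
Each block has a closed interval $I_i(w)$ in each coordinate $i$. All three
intervals of the root are $[0,N]$. The interval $I_i(w)$ is cut into thirds,
which go to the children of $w$ as follows:
\begin{center}
\begin{tabular}{c|ccc}
 & left & middle & right\\ \hline
$i=0$ & $w0$ & $w1$ & $w2$\\
$i=1$ & $w2$ & $w0$ & $w1$\\
$i=2$ & $w1$ & $w2$ & $w0$
\end{tabular}
\end{center}
The resulting three orders on the blocks of depth $H$ are the permutations
of~\cite{NN}. The table is cyclically symmetric: if the children appear in the
order $a,b,c$ in coordinate $i$, then they appear in the order $c,a,b$ in
coordinate $i+1$ and in the order $b,c,a$ in coordinate $i+2$.

\begin{lemma}\label{lem:centers}
For every block $w$, the centers of $I_0(w)$, $I_1(w)$ and $I_2(w)$ belong to
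$\Pi$ and sum to $3N/2$. If $v$ is a descendant of $w$ and $I_i(v)$ contains the
center of $I_i(w)$, then this point is the center of $I_i(v)$.
\end{lemma}

\begin{proof}
Every interval has integer endpoints and odd length, so its center is in $\Pi$.
The sum is $3N/2$ at the root. Each child receives one left, one middle and one
right third, so passing to a child preserves the sum. The last claim holds
because an interval and its middle third have the same center.
\end{proof}

Our first triple system, $\mathcal A_k$, has $H=k$. For each block of depth $k$
it has one triple, formed by the centers of the three intervals of that block.
All targets are identically $\frac12$. Lemma~\ref{lem:centers}
gives~\eqref{eq:plane}.

\subsection{Planting a Matching Problem}\label{sec:plant}

A \emph{seed} consists of three lists, numbered $0,1,2$, each of $m$ nonzero
integers of absolute value at most $B$, such that the $3m$ entries sum to $m$.
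It is \emph{solvable} if the entries can be split into $m$ groups, each of which
has one entry from every list and has sum 1.

Deciding solvability is NP-hard even when the entries are written in unary.
Indeed, numerical three-dimensional matching, which is strongly
NP-complete~\cite[SP16]{GJ}, asks the same question for positive integers and
groups of sum $B$. There we may assume that all entries are less than $B$ and
that they sum to $mB$. Adding 1 to the entries of one list and subtracting $B$
from the entries of another gives an equivalent seed.

Fix a seed and an integer $k\ge1$. Let $h$ be the least integer with
\begin{equation}\label{eq:h}
3^{h-1}\ge\max\{6B+3,\;k\},
\end{equation}
and let $H=2hk$. We \emph{plant} a copy of the seed at a block $w$ as follows.
An entry $o$ of list $i$ is placed, in coordinate $i$, at the position
\begin{equation}\label{eq:position}
\bigl(\text{center of }I_i(w)\bigr)+(3o-1)\,\frac{|I_i(w)|}{3^h},
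\end{equation}
and it adds 1 to the target $\mu_i$ there. For every choice of one entry from
each list with sum 1, we add the triple formed by the three positions. Our
second triple system, $\mathcal B_k$, is obtained by planting a copy at every
block of depth $0,2h,4h,\dots,2h(k-1)$.

By Lemma~\ref{lem:centers}, each copy satisfies~\eqref{eq:plane} on its own,
with $\tau=m$. Hence so does $\mathcal B_k$. To describe the positions, cut
$I_i(w)$ into $3^h$ equal cells, numbered from zero, and put
$q=(3^{h-1}-1)/2$. The central cell has number $3q+1$, and the
position~\eqref{eq:position} is the center of the cell with number
\begin{equation}\label{eq:cell}
3(q+o).
\end{equation}
Since $|3o-1|\le3B+1\le q$, this cell lies in the middle third of $I_i(w)$.

\subsection{From Triples to Nets}\label{sec:ring}

We turn a triple system of order $N$ into an instance with unit demands on a
ring with $n=16N$ vertices. The triple $j$ becomes a \emph{main net} with
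terminals
\[
\alpha_j=2p_0^j,\qquad
\beta_j=\tfrac{17}2N-p_1^j,\qquad
\gamma_j=14N+2p_2^j .
\]
These are integers, and by~\eqref{eq:plane} we have
$\beta_j=(\alpha_j+\gamma_j)/2$. Thus the gaps $[\alpha_j,\beta_j]$ and
$[\beta_j,\gamma_j]$ have the same length, which is more than $6N$. The third
gap has length less than $4N$. The two routes that omit a long gap are called
\emph{regular}. We set $x_j=1$ if the net omits $[\beta_j,\gamma_j]$, and
$x_j=0$ if it omits $[\alpha_j,\beta_j]$. Fractional values of $x_j$ describe
mixtures of these two routes.

Let $c(z)$ be the number of $j$ with $z\notin[\alpha_j,\beta_j]$. When the main
nets use regular routes, they put load
\begin{equation}\label{eq:load}
L_x(z)=c(z)+\sum_jx_j
\bigl(\one[\alpha_j<z]-2\cdot\one[\beta_j<z]+\one[\gamma_j<z]\bigr)
\end{equation}
on the edge $z$. The targets define a reference load in the same way:
\begin{equation}\label{eq:ref}
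f(z)=c(z)+\sum_{p\in\Pi}\Bigl(\mu_0(p)\one[2p<z]
-2\mu_1(p)\one[\tfrac{17}2N-p<z]+\mu_2(p)\one[14N+2p<z]\Bigr).
\end{equation}
Let $K=\lceil\max_zf(z)\rceil$. For every edge $z$ we add
$\lfloor K-f(z)\rfloor$ \emph{padding nets} whose two terminals are the ends of
$z$. The regular route of such a net is the edge $z$ itself. The instance can be
constructed in time polynomial in $N$, $|J|$ and $\tau$.

\section{Main Theorem}

We write $\mathrm{SUBEXP}$ for the class of problems that, for every
$\varepsilon>0$, can be solved in deterministic time $2^{O(s^\varepsilon)}$ on
inputs of length $s$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] For every $k\ge1$ there is an instance with unit demands, at most
three terminals per net, $n=16\cdot3^k$ and $\LP\le3^k$, for which
\[
\OPT\ge\LP+\frac{k+2}{60}-1 .
\]
\item[(ii)] For arbitrary nets and demands, one can find in polynomial time a
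routing with congestion at most
\[
\LP+O\bigl(\dmax\log(2+\min\{n,\LP/\dmax\})\bigr).
\]
\item[(iii)] Consider instances with unit demands and at most three terminals
per net. If a polynomial time algorithm always finds a routing with congestion
$\OPT+O(1)$, then $\mathrm P=\mathrm{NP}$. If one always finds a routing with
congestion $\OPT+o(\log n/\log\log n)$, then
$\mathrm{NP}\subseteq\mathrm{SUBEXP}$.
\end{itemize}
\end{theorem}

\section{Proof of Main Theorem}

The two regular routes of a main net have the same length, and every other route
is much longer. A routing of nearly optimal congestion can therefore use only a
few routes that are not regular, and its congestion is governed by $D^*$. Our
first lemma makes this precise.

\begin{lemma}\label{lem:ring}
The instance of Section~\ref{sec:ring} satisfies $\OPT\ge K+\frac2{45}D^*-1$. If
some $x\in[0,1]^J$ has all residuals zero, then $\LP\le K$. If this $x$ is
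integral, then $\OPT\le K$.
\end{lemma}

For $\mathcal A_k$, a lower bound on $D^*$ follows from~\cite{NN}. For
$\mathcal B_k$, we show that each layer of copies of an unsolvable seed adds
$\frac12$ to $D^*$.

\begin{lemma}\label{lem:planted}
If the seed is not solvable, then $\mathcal B_k$ has $D^*\ge k/2$.
\end{lemma}

The algorithm relies on the following signing lemma. Call a rational-valued
function on the edges \emph{simple} if its value changes at most four times as
$z$ runs from $\frac12$ to $n-\frac12$.

\begin{lemma}\label{lem:sign}
Let $v_1,\dots,v_s$ be simple functions with $\|v_j\|_\infty\le\eta$ for all $j$
and $\sum_j\|v_j\|_\infty\le W$. In polynomial time one can find signs
$\epsilon_j\in\{-1,+1\}$ such that
$\|\sum_j\epsilon_jv_j\|_\infty\le C\eta\log_2(2+W/\eta)$, where $C$ is an
absolute constant.
\end{lemma}

We first derive the theorem from these lemmas, and then prove them.

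\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Apply the construction of Section~\ref{sec:ring} to $\mathcal A_k$. For
$x\equiv\frac12$ all residuals vanish, so $\LP\le K$. For this $x$ we have
$f=L_x\le3^k$, so $K\le3^k$.

Now let $x$ be integral. Then $\chi=2x-1$ is a $\pm1$ coloring of the $3^k$
leaves. Let $\Sigma$ be its total. Let $S$ be the maximum, over one possibly
empty prefix of each of the three orders, of the sum of the three prefix sums of
$\chi$. Newman and Nikolov~\cite[Lemma 2 and its corollary]{NN} prove that
\[
S\ge k+2+\Sigma\quad\text{if }\Sigma\ge1,
\qquad\qquad
S\ge k+2+2\Sigma\quad\text{if }\Sigma\le-1 .
\]
Since $\Sigma$ is odd, one of these cases applies. We have
$2D(x)=S-\frac32\Sigma$, so in both cases $2D(x)\ge k+2-\frac12|\Sigma|$. We
also have $2D(x)\ge3|T|=\frac32|\Sigma|$. Three times the first inequality plus
the second gives $D(x)\ge\frac38(k+2)$. By Lemma~\ref{lem:ring},
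$\OPT\ge K+(k+2)/60-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Scale so that $\dmax=1$, and compute a basic optimal solution of the linear
program. It has one equation per net and one inequality per edge, so at most $n$
nets are split among several routes. We keep the routes of all other nets and
consider only the split nets from now on. Fix an edge $z_0$. The split nets put
load at most $L=\min\{n,\LP\}$ on it.

Let $V$ be the number of routes of the split nets, and let
$b_0=\lceil\log_2V\rceil$. In each net, round all weights but one down to
multiples of $2^{-b_0}$, and give the remainder to the last route. This changes
each load by at most 1.

We now run stages $b=b_0,b_0-1,\dots,1$. At the start of stage $b$, all weights
are multiples of $2^{-b}$. In each net, an even number of them are odd multiples
of $2^{-b}$, and we pair up the corresponding routes. To a pair $R,R'$ of routes
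of a net with demand $d$, associate the simple function
$v=d\,2^{-b}(\one_R-\one_{R'})$. Sign these functions by Lemma~\ref{lem:sign},
with $\eta=2^{-b}$. Move weight $2^{-b}$ from $R'$ to $R$ if the sign is $+1$,
and from $R$ to $R'$ otherwise. All weights become nonnegative multiples of
$2^{-(b-1)}$, and the loads change by the signed sum. After stage 1 we have a
routing.

Two distinct routes of a net omit disjoint gaps, so at least one of them
contains $z_0$. Both routes of a pair have weight at least $2^{-b}$. Hence
$\sum\|v\|_\infty$ is at most the load on $z_0$ at the start of the stage. As
long as this load is at most $\Lambda$, the stages change each load by at most
\[
\sum_{b\ge1}C2^{-b}\log_2(2+2^b\Lambda)\le C\bigl(2+\log_2(2+\Lambda)\bigr)
\]
in total. Take $\Lambda=c_0(L+1)$, where the absolute constant $c_0$ is large
enough that $L+1+C(2+\log_2(2+\Lambda))\le\Lambda$. By induction on the stages,
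the load on $z_0$ never exceeds $\Lambda$. Every load therefore changes by
$O(\log(2+L))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Given a seed of unary length $s$, apply the construction of
Section~\ref{sec:ring} to $\mathcal B_k$. By~\eqref{eq:h} we have
$h=O(\log(sk))$. There are at most $N$ copies of the seed, each with at most
$m^3$ triples, so the instance is built in time $(sk)^{O(k)}$.

If the seed is solvable, then selecting the triples of a solution in every copy
makes all residuals zero, and $\OPT\le K$. Otherwise,
Lemmas~\ref{lem:ring} and~\ref{lem:planted} give $\OPT\ge K+k/45-1$. An
algorithm whose additive error is less than $k/45-1$ thus decides solvability.
If the error is bounded by a constant, then a constant $k$ suffices, and
$\mathrm P=\mathrm{NP}$.

For the second claim, fix $\varepsilon\in(0,1)$ and take
$k=\lceil s^\varepsilon\rceil$. Then $k\le\log_2n=O(k\log s)$, so
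$\log n/\log\log n=O(k/\varepsilon)$. The error is therefore $o(k)$, and we can
decide solvability in time $2^{O(s^\varepsilon\log s)}$. Since $\varepsilon$ is
arbitrary and solvability is NP-hard, $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ring}}

Let $E_x=L_x-f$. Subtracting~\eqref{eq:ref} from~\eqref{eq:load} gives
\begin{equation}\label{eq:E}
E_x(z)=P_0\bigl(\tfrac z2\bigr)
-2\Bigl(T-P_1\bigl(\tfrac{17}2N-z\bigr)\Bigr)
+P_2\bigl(\tfrac z2-7N\bigr).
\end{equation}
Here $\frac{17}2N-z$ is an integer, so it is not a point of $\Pi$. When all nets
use regular routes, the total load on $z$ is
$\lfloor K-f(z)\rfloor+f(z)+E_x(z)$. Hence
\begin{equation}\label{eq:total}
K-1+E_x(z)\;\le\;\text{total load on }z\;\le\;K+E_x(z).
\end{equation}
If all residuals vanish, then $E_x=0$. This proves the two upper bounds.

For the lower bound we need two facts about $E_x$. The first is
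\begin{equation}\label{eq:zero}
\sum_zE_x(z)=0 .
\end{equation}
Indeed, summing the coefficient of $x_j$ in~\eqref{eq:load} over $z$ gives
$(n-\alpha_j)-2(n-\beta_j)+(n-\gamma_j)=0$. Summing the target terms
in~\eqref{eq:ref} over $z$ gives $3N\tau-2\sum_i\sum_pp\,\mu_i(p)$, which is
zero by~\eqref{eq:plane}.

The second fact is
\begin{equation}\label{eq:max}
\max_zE_x(z)\ge\tfrac25D(x).
\end{equation}
To see this, restrict~\eqref{eq:E} to three ranges of edges:
\[
E_x(z)=
\begin{cases}
P_0(\frac z2), & 0<z<2N,\\[2pt]
2P_1(\frac{17}2N-z)-T, & \frac{15}2N\le z\le\frac{17}2N,\\[2pt]
P_2(\frac z2-7N)-T, & 14N<z<16N .
\end{cases}
\]
The function $P_i$ jumps only at points of $\Pi$, so in each range it takes all
of its values. Hence there are edges $z_0,z_1,z_2$ with
$E_x(z_0)+\frac12E_x(z_1)+E_x(z_2)=D(x)$, and~\eqref{eq:max} follows.

Now take an optimal routing and write $\OPT=K+\lambda$. Suppose that $R$ of its
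routes are not regular. Replace each of them by a regular route, and let $x$
describe the new routing. Each replacement shortens a route by at least
$2N=n/8$. By~\eqref{eq:total} and~\eqref{eq:zero}, the new routes have total
length at least $n(K-1)$. The old routes have total length at most
$n(K+\lambda)$. Therefore $R\le8(\lambda+1)$.

The new routing has congestion at most $K+\lambda+R$. By~\eqref{eq:total}
and~\eqref{eq:max},
\[
\tfrac25D^*\le\max_zE_x(z)\le\lambda+1+R\le9(\lambda+1).
\]
Thus $\lambda\ge\frac2{45}D^*-1$. \qed

\subsection{Proof of Lemma~\ref{lem:planted}}

Fix $x\in\{0,1\}^J$. Each residual of $\mathcal B_k$ is a sum of integer
contributions from the copies of the seed. For a block $w$, define
\[
A(w)=\sum_{i=0}^2\frac1{|I_i(w)|}\int_{I_i(w)}P_i(s)\,ds,
\qquad\qquad
M(w)=\sum_{i=0}^2\max_{s\in I_i(w)}P_i(s)-A(w).
\]
Note that $A(w)$ is the average of $A$ over the children of $w$. Write
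$I_i(w)=[\ell_i,r_i]$, and let $\delta_i(w)=P_i(r_i)-P_i(\ell_i)$. The
\emph{surplus} of a copy is the number of its selected triples minus $m$. Let
$t(w)$ be the total surplus of the copies planted at $w$ or below it.

A position in coordinate $i$ is \emph{foreign} to $w$ if it lies in $I_i(w)$ and
belongs to a copy planted at a proper ancestor of $w$. Call $w$ \emph{clean} if
its depth, modulo $2h$, is zero or at least $h$. Foreign positions of a clean
block $w$ have two properties.

First, they lie at the centers of the intervals of $w$. Indeed, a copy planted
at depth $l$ has its positions at centers of intervals of depth $l+h$. If this
copy is planted at a proper ancestor of $w$, then $w$ has depth at least $l+h$,
and Lemma~\ref{lem:centers} applies.

Second, they occur in at most one coordinate. Let $w'$ be the deepest proper
ancestor of $w$ at which a copy is planted. A foreign position of $w$ in
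coordinate $i$ either belongs to that copy or is the center of $I_i(w')$. In
both cases it lies in the middle third of $I_i(w')$. So $w$ lies below the child
of $w'$ that is in the middle in coordinate $i$, and this determines $i$.

For a clean block $w$, let $g(w)$ be the residual that the copies at proper
ancestors contribute at its foreign position, or zero if it has none. Let
\[
u(w)=t(w)+g(w).
\]
Then $\delta_i(w)=u(w)$ in the coordinate of the foreign position, and
$\delta_i(w)=t(w)$ in the other coordinates. In all cases, $u(w)$ is equal to
one of the $\delta_i(w)$.

We claim that every clean block satisfies
\begin{equation}\label{eq:trap}
A(w)=\sum_{i=0}^2\frac{P_i(\ell_i)+P_i(r_i)}2 .
\end{equation}
Let $\kappa=r_i-\ell_i$, which is the same for all $i$. A residual $\rho$ at a
position $p\in I_i(w)$ contributes $\rho\,(r_i-p)/\kappa$ to
$A(w)-\sum_iP_i(\ell_i)$. By Lemma~\ref{lem:centers},
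$\sum_ir_i=\frac32N+\frac32\kappa$. Consider a copy with surplus $t$ that is
planted at $w$ or below it. Its residuals have total $t$ in each coordinate. By
\eqref{eq:plane}, their total weighted by position, over all three coordinates,
is $\frac32Nt$. This copy therefore contributes $\frac32t$. The foreign position
is a center, so it contributes $\frac12g(w)$. The sum of the contributions is
$\frac32t(w)+\frac12g(w)=\frac12\sum_i\delta_i(w)$, which
proves~\eqref{eq:trap}.

Equation~\eqref{eq:trap} has two consequences for a clean block:
\begin{equation}\label{eq:conseq}
A(w)\in\tfrac12\mathbb Z,
\qquad\qquad
M(w)\ge\tfrac12\sum_i|\delta_i(w)|\ge\tfrac12|u(w)| .
\end{equation}
At the root, it gives $A=\frac32T$ and hence $M=D(x)$. It is therefore enough to
prove the following statement by induction on $r\in\{0,1,\dots,k\}$:
\begin{equation}\label{eq:hyp}
M(w)\ge r/2\qquad\text{for every block $w$ of depth }2h(k-r).
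\end{equation}

\subsubsection*{Base Case: $r=0$}

The maximum of a function on an interval is at least its average, so
$M(w)\ge0$.

\subsubsection*{Inductive Step}

Let $w$ have depth $2h(k-r)$, where $r\ge1$. The block $w$ and its descendants
$2h$ levels down are clean. If one such descendant $v$ has $A(v)>A(w)$, then
$A(v)\ge A(w)+\frac12$ by~\eqref{eq:conseq}. The intervals of $v$ lie inside
those of $w$, so
\[
M(w)\ge M(v)+A(v)-A(w)\ge\frac{r-1}2+\frac12=\frac r2 .
\]

Otherwise, since $A(w)$ is the average of $A$ over these descendants, $A$ takes
the value $A(w)$ on all of them. It then takes this value on every block that is
at most $2h$ levels below $w$. Suppose for a contradiction that $M(w)<r/2$. We
will show that $x$ solves the copy of the seed planted at $w$.

We first show that $u$ vanishes on the blocks $h$ levels below $w$. Let $v$ be
at least $h$ and fewer than $2h$ levels below $w$. Then $v$ and its children are
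clean, and no copy is planted at $v$. Let $i$ be the coordinate of the foreign
position of $v$, or any coordinate if there is none. Name the children $a,b,c$
in the order of coordinate $i$. The foreign position passes to $b$, so
$g(b)=g(v)$ and $g(a)=g(c)=0$. Also $t(v)=t(a)+t(b)+t(c)$. Let $\sigma$ be the
sum of the three prefix sums at the left endpoints of the intervals of $v$.
Reading~\eqref{eq:trap} along the orders $abc$, $cab$ and $bca$ gives
\begin{align*}
A(v)&=\sigma+\tfrac32t(a)+\tfrac32t(b)+\tfrac32t(c)+\tfrac12g(v),\\
A(a)&=\sigma+\tfrac32t(a)+t(b)+2t(c),\\
A(b)&=\sigma+2t(a)+\tfrac32t(b)+t(c)+\tfrac12g(v).
\end{align*}
Hence
\[
A(a)-A(v)=\frac{u(c)-u(b)}2,
\qquad\qquad
A(b)-A(v)=\frac{u(a)-u(c)}2 .
\]
Both differences are zero, so each child has $u$-value $u(v)/3$. Now let $v$ be
exactly $h$ levels below $w$. Applying this $h$ times shows that $3^h$ divides
$u(v)$. On the other hand, $A(v)=A(w)$ implies $M(v)\le M(w)$.
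By~\eqref{eq:conseq} and~\eqref{eq:h},
\[
|u(v)|\le2M(v)<r\le k\le3^h .
\]
Therefore $u(v)=0$.

Next, consider an entry $o$ of list $i$, and let $p$ be its position in the copy
planted at $w$. Let $a$ be the block $h$ levels below $w$ such that $p$ is the
center of $I_i(a)$. By~\eqref{eq:cell}, $a$ comes first among its siblings in
coordinate $i$. Call the other two $b$ and $c$, in this order. Their cells have
numbers $3(q+o)+1$ and $3(q+o)+2$. These numbers are not divisible by 3, and
since $o\ne0$, neither is the number of the central cell. Thus $b$ and $c$ have
no foreign position in coordinate $i$. They have none in another coordinate,
because they lie below the child of $w$ that is in the middle in coordinate $i$.
As $u(b)=u(c)=0$, all increments $\delta_{i'}(b)$ and $\delta_{i'}(c)$ are zero.
As $u(a)=0$, we have $\delta_{i+1}(a)=t(a)=-g(a)$.

The blocks $b$ and $c$ are adjacent in coordinates $i$ and $i+2$, so these
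coordinates contribute equally to $A(b)$ and $A(c)$ in~\eqref{eq:trap}. In
coordinate $i+1$ the order is $c,a,b$. Therefore
\[
0=A(b)-A(c)=\delta_{i+1}(a)=-g(a).
\]
Since $p$ is not the center of $I_i(w)$, no copy planted above $w$ has a
position there. So $g(a)$ is the residual at $p$ of the copy planted at $w$.

We have shown that all residuals of this copy vanish. Its selected triples then
use each value in each list exactly as many times as it occurs there, which
means that the seed is solvable. This contradiction proves~\eqref{eq:hyp}. \qed

\subsection{Proof of Lemma~\ref{lem:sign}}

We first prove the bound $60\eta(1+\log_2s)$, following Bohus~\cite{Boh}.
Maintain a vector $y\in[-1,1]^s$, initially zero, and call $v_j$ \emph{alive} if
$|y_j|<1$. Suppose that $a\ge4$ functions are alive. Let $\nu(z)\le4a$ be the
total number of times that the alive functions change value up to the edge $z$.
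Group the edges by the value of $\lfloor\nu(z)/16\rfloor$, and pick one
representative from each group. There are at most $a/4+1\le a/2$
representatives.

Consider all ways to change the alive coordinates of $y$ within $[-1,1]$ that
preserve $\sum_jy_jv_j$ at the representatives. They form a nonempty polytope,
and we move to one of its vertices. At most $a/2$ functions remain alive. At
most 15 of the $a$ functions differ between an edge and its representative, each
by at most $2\eta$, and each $y_j$ changes by at most 2. So $\sum_jy_jv_j$
changes by at most $60\eta$ on every edge. After at most $\log_2s$ such steps,
at most three functions are alive. Rounding their coefficients to the nearest
sign costs at most $3\eta$.

For the lemma, ignore the zero functions and sign separately, for each $l\ge0$,
the functions whose norm lies in $(2^{-l-1}\eta,\,2^{-l}\eta]$. There are at
most $2^{l+1}W/\eta$ of them. The total error is at most
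\[
\sum_{l\ge0}60\cdot2^{-l}\eta\,\bigl(l+2+\log_2(2+W/\eta)\bigr)
=O\bigl(\eta\log_2(2+W/\eta)\bigr),
\]
as required. \qed

\section{Discussion}

The instances in Theorem~\ref{thm:main}(i) have $\LP\le n$, so the bound in
Theorem~\ref{thm:main}(ii) is tight as a function of $n$ and also as a function
of $\LP/\dmax$. Since a cycle is outerplanar, the $O(\dmax)$ rounding theorems
of~\cite{AK,AS} do not extend from paths to Steiner trees with three terminals,
even for unit demands.

The complexity of approximation is not determined as precisely as the
integrality gap. Each layer of our reduction multiplies the size of the instance
by a polynomial in the size of the seed, and adds only a constant to the gap.
This accounts for the factor $\log\log n$ in Theorem~\ref{thm:main}(iii), and
for the stronger assumption needed to go beyond constant error. We do not know
whether additive error $c\log n$ is NP-hard to achieve for some constant $c>0$.

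\end{document}
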